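\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\ie}{{\em i.e.\ }}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjI}{Conjecture I}
\newtheorem*{conjII}{Conjecture II}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{\textbf{Remark}}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ko}{\: , \;}
\newcommand{\ra}{\rightarrow}
\newcommand{\ten}{\otimes}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\pd}{\opname{pd}}
\newcommand{\cone}{\opname{Cone}}
\renewcommand{\ker}{\opname{ker}}
\newcommand{\colim}{\varinjlim}
\newcommand{\id}{\mathbf{1}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\cc}{{\mathcal C}}
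\newcommand{\cf}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cq}{{\mathcal Q}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{The relative periodicity conjectures for a ring homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski has conjectured relative versions of the two periodicity theorems for flat and cotorsion modules. We prove his flaprojective conjecture for every ring homomorphism $R\ra A$, and extend it to curved dg modules. We disprove his relatively cotorsion conjecture by means of two Boolean rings of cardinality $\aleph_\omega$, and prove it whenever $R$, or a set of generators of the $R$-module $A$, has smaller cardinality. The counterexample also gives a Becker-coacyclic complex which is not acyclic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: periodicity over a base ring}
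A periodicity theorem says that some property of the terms of an acyclic complex passes to its cocycles. Two such theorems govern the homotopy category of projective modules over a ring $A$. The first is due to David Benson and Kenneth Goodearl \cite{BG} and, in a stronger form, to Amnon Neeman \cite{Neeman}: if an acyclic complex of projective modules has flat cocycles, then these are projective. The second is due to Silvana Bazzoni, Manuel Cort\'es-Izurdiaga and Sergio Estrada \cite{BCE}, following work of Jan \v{S}\v{t}ov\'{\i}\v{c}ek \cite{Stovicek}: an acyclic complex of cotorsion modules has cotorsion cocycles. Together they allow one to replace projective modules by flat cotorsion modules. Leonid Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek have extended both to curved differential graded (=cdg) modules \cite{PScdg}.

For contraherent modules over a sheaf of noncommutative rings on a scheme, there are two cotorsion conditions, one over the given sheaf and one over the structure sheaf. The need to compare them led Positselski \cite{Pos} to the following relative notions. Let $R\ra A$ be a ring homomorphism. A left $A$-module $X$ is \emph{$A/R$-flaprojective} if $\Ext^1_A(X,Y)=0$ for every $A$-module $Y$ which is cotorsion over $R$. When $A$ is projective as a left $R$-module, a left $A$-module $Y$ is \emph{$A/R$-cotorsion} if $\Ext^1_A(X,Y)=0$ for every flat $A$-module $X$ which is projective over $R$. Two conjectures are stated in the introduction of \cite{Pos}.

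\begin{conjI}
If an acyclic complex of $A/R$-flaprojective modules has flat cocycles, then its cocycles are $A/R$-flaprojective.
\end{conjI}

\begin{conjII}
If $A$ is projective as a left $R$-module, then every acyclic complex of $A/R$-cotorsion modules has $A/R$-cotorsion cocycles.
\end{conjII}

The main theorem of \cite{Pos} gives a list of equivalent forms of each conjecture in terms of coderived and contraderived categories. If $R$ is a field, the conjectures are the two theorems recalled above. If flat $A$-modules have finite projective dimension, both follow by dimension shifting. The difficulty lies in the absence of such a bound.

\subsection{Contents}
We decide both conjectures, without any set-theoretic hypothesis beyond ZFC. Our results are the following.
\begin{enumerate}[a)]
\item Conjecture I holds for every ring homomorphism (Corollary \ref{periodicity}). It is a special case of a theorem on cdg modules (Theorem \ref{periodicity}).
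\item Conjecture II fails for an inclusion $R\subset A$ of Boolean rings of cardinality $\aleph_\omega$ (Theorem \ref{counterexample}).
\item This cardinality is optimal for each of the two rings separately. Conjecture~II holds if $|R|<\aleph_\omega$, and it holds for arbitrary $R$ if the $R$-module $A$ has fewer than $\aleph_\omega$ generators (Theorem \ref{positive}).
\item In an exact category with enough injectives, a complex which is coacyclic in the sense of Becker need not be acyclic (Corollary \ref{coacyclic}). This question is recorded as open in \cite{Pos, PosFormal}.
\end{enumerate}

Our method has two parallels in Pedro Nicol\'as' construction of the bar derived category \cite{Nicolas}. There, objects of a Frobenius category, and cdg modules in particular, are approximated by means of the counit of an adjunction \cite[3.3 and 8.1]{Nicolas}. The same device, applied to direct systems, carries a transfinite induction through the limit ordinals \cite[Lemma 3.2]{Nicolas}. We use a whole family of adjunctions, namely extension and restriction of scalars along the small subrings of $A$. They replace a flat module $X$ by flat modules $X_N$ with few generators and relations, which map to $X$ but in general are not submodules of it. The smallest of them have finite projective dimension, and so each conjecture holds as soon as the $X_N$ stay in the relevant class. For flaprojective modules they always do. For flat $A$-modules which are projective over $R$ they may not.

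In section \ref{approximations}, we construct the modules $X_N$ and prove a general periodicity criterion. The lemma on chains used there goes back to Barbara Osofsky \cite{Osofsky}, and arguments of this kind were applied to periodicity in \cite{Stovicek, BCE} (\emph{cf.}\ \cite{PSqc} for approximation by countably presented flat objects, and \cite{Cox} for elementary submodels in homological algebra). Section \ref{flaprojective} deals with Conjecture I, and section \ref{positive} with the positive cases of Conjecture II. In section \ref{boolean}, we construct the counterexample. It rests on a vanishing theorem for modules over a free Boolean ring which are projective away from one point of the spectrum. For the residue field at that point, such vanishing is known from the cohomology of large locally finite groups (\emph{cf.}\ \cite{Holt, KT}), and it has been used by Chencheng Zhang \cite{Zhang} in Gorenstein homological algebra. Related computations for Boolean rings are due to R.~S. Pierce \cite{Pierce} and Ko Aoki \cite{Aoki}.

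\section{Notation}\label{notation}

Rings are associative and unital, and modules are left modules. Until the end of section \ref{flaprojective}, rings and modules are $\Z$-graded, and $\Hom$ and $\Ext$ refer to the abelian category of graded modules with morphisms of degree $0$. The shift is denoted by $S$. Ordinary rings and modules are regarded as concentrated in degree $0$. A module $Y$ is \emph{cotorsion} if $\Ext^1(M,Y)=0$ for all flat $M$. Syzygies of flat modules being flat, we then have $\Ext^n(M,Y)=0$ for all $n\geq 1$.

A module $X$ is \emph{filtered} by a class $\cq$ if there is an increasing chain of submodules $(X_j)_{j\leq\sigma}$, continuous at limit ordinals, with $X_0=0$, $X_\sigma=X$ and each $X_{j+1}/X_j$ zero or isomorphic to a member of $\cq$. We use four standard facts about modules over a ring $\Lambda$. Their usual proofs apply to graded modules as well.
\begin{enumerate}
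\item[F1)] Let $n\geq 1$. If $\Ext^n(Q,Y)=0$ for all $Q\in\cq$, then $\Ext^n(X,Y)=0$ for every $X$ filtered by $\cq$ (Eklof's lemma, \emph{cf.}\ \cite{ET}).
\item[F2)] Let $\cq$ be a set of modules containing the shifts of $\Lambda$, and let $\cq^\perp$ be the class of those $Y$ with $\Ext^1(Q,Y)=0$ for all $Q\in\cq$. Every module embeds in a member of $\cq^\perp$ with cokernel filtered by $\cq$. A module $X$ satisfies $\Ext^1(X,Y)=0$ for all $Y\in\cq^\perp$ if and only if it is a direct summand of a module filtered by $\cq$ \cite{ET}.
\item[F3)] Every flat module is filtered by flat modules of cardinality at most $|\Lambda|+\aleph_0$ \cite{BBE}.
\item[F4)] A flat module with at most $\aleph_m$ generators and relations, $m<\omega$, has projective dimension at most $m+1$ \cite{Jensen, Osofsky}.
\end{enumerate}

If $\Lambda\ra\Gamma$ is a ring homomorphism and $M$ is a flat $\Lambda$-module, then $\Gamma\ten_\Lambda ?$ takes a projective resolution of $M$ to one of $\Gamma\ten_\Lambda M$. Hence, for every $\Gamma$-module $Y$,
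\begin{equation}\label{basechange}
\Ext^n_\Gamma(\Gamma\ten_\Lambda M,Y)\cong\Ext^n_\Lambda(M,Y)\ko n\geq 0.
\end{equation}

For a homomorphism of graded rings $R\ra A$ we define $A/R$-flaprojective modules as in the introduction. By F1)--F3) and (\ref{basechange}), \emph{they are the direct summands of the modules filtered by the $A\ten_RM$, with $M$ flat over $R$}. In particular, such a module $X$ is flat, and $\Ext^n_A(X,Y)=0$ for all $n\geq 1$ when $Y$ is cotorsion over $R$. Over ordinary rings, a graded module is flat, cotorsion or flaprojective if and only if each of its components is.

A \emph{cdg ring} is a graded ring $A$ with a derivation $d$ of degree $1$ and an element $c\in A^2$ such that $d(c)=0$ and $d^2(a)=ca-ac$. A \emph{cdg module} is a graded $A$-module with a compatible derivation whose square is multiplication by $c$. Equivalently, it is a graded module over the ring $\hA$ obtained by adjoining to $A$ an element $\delta$ of degree $1$ subject to
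\[
\delta a-(-1)^{|a|}a\delta=d(a)\ko \delta^2=c.
\]
We have $\hA=A\oplus A\delta$, a free left $A$-module. With the short exact sequences which split over $A$ as conflations, the cdg modules form a Frobenius category $\cc A$, whose stable category is the homotopy category $\ch A$ (\emph{cf.}\ \cite[section 7]{Nicolas}). For each cdg module $Y$ there is a conflation
\begin{equation}\label{conflation}
0\ra S^{-1}Y\ra PY\ra Y\ra 0,
\end{equation}
where $PY$ is the cone of the identity of $S^{-1}Y$. A morphism to $Y$ is null-homotopic exactly when it lifts to $PY$. A morphism of cdg modules $X\ra PY$ is freely determined by its $A$-linear component $X\ra S^{-1}Y$. Since projective $\hA$-modules are projective over $A$, it follows that
\begin{equation}\label{extP}
\Ext^n_{\hA}(X,PY)\cong\Ext^n_A(X,S^{-1}Y)\ko n\geq 0.
\end{equation}

\section{Approximations provided by small subrings}\label{approximations}

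\subsection{Colimits of continuous chains}\label{chains}
A direct system $(X_\alpha)_{\alpha<\lambda}$ indexed by a limit ordinal is \emph{continuous} if $X_\beta=\colim_{\alpha<\beta}X_\alpha$ for each limit ordinal $0<\beta<\lambda$. We do not ask the transition maps to be injective.

\begin{lemma}
Let $X$ be the colimit of a continuous system $(X_\alpha)_{\alpha<\lambda}$ and let $n\geq 1$. If $\Ext^n(X_\alpha,Y)=0=\Ext^{n+1}(X_\alpha,Y)$ for all $\alpha$, then $\Ext^{n+1}(X,Y)=0$.
\end{lemma}
\begin{proof}
For $\beta\leq\lambda$ define $K_\beta$ by the exact sequence
\[
0\ra K_\beta\ra\bigoplus_{\alpha<\beta}X_\alpha\ra\colim_{\alpha<\beta}X_\alpha\ra 0.
\]
Direct limits being exact, the $K_\beta$ form a continuous chain of submodules of $K_\lambda$. The projection which forgets the summand $X_\beta$ maps $K_{\beta+1}$ isomorphically onto $\bigoplus_{\alpha<\beta}X_\alpha$, and is the identity on $K_\beta$. Thus $K_{\beta+1}/K_\beta\cong\colim_{\alpha<\beta}X_\alpha$, which by continuity is zero or a term of the system. By F1), $\Ext^n(K_\lambda,Y)=0$. We conclude with the long exact sequence associated to the sequence above for $\beta=\lambda$.
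\end{proof}

\subsection{The approximations of a module}\label{models}
Let $\Pi$ be a set of parameters (rings, modules, maps, families of these). Fix a regular uncountable cardinal $\chi$ such that $\Pi$ is contained in the set $H(\chi)$ of sets of hereditary cardinality less than $\chi$. By a \emph{$\Pi$-model} we mean an elementary submodel $N$ of $(H(\chi),\in)$ with $\Pi\subseteq N$. We need only the basic properties of these. An existential statement with parameters in $N$ which holds in $H(\chi)$ has a witness in $N$. A finite sequence belongs to $N$ if and only if its entries do. By the L\"owenheim--Skolem theorem, a subset $T$ of a $\Pi$-model $N$ lies in a $\Pi$-model contained in $N$ of cardinality at most $|T|+|\Pi|+\aleph_0$. Finally, the union of a nonempty chain of $\Pi$-models is a $\Pi$-model.

Suppose that a ring $\Lambda$ and a $\Lambda$-module $X$ belong to $N$. When $N$ is fixed, a prime denotes intersection with $N$. Thus $\Lambda'$ is a graded subring of $\Lambda$ and $X'$ is a graded $\Lambda'$-module. The \emph{approximation} of $X$ associated to $N$ is the $\Lambda$-module
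\[
X_N:=\Lambda\ten_{\Lambda'}X'.
\]
The counit of the adjunction between extension and restriction of scalars gives a morphism $X_N\ra X$, which is an isomorphism if $N$ contains all the elements of $\Lambda$ and $X$. Tensor products commute with direct limits taken simultaneously in the ring and in both modules. Therefore $N\mapsto X_N$ takes unions of chains to colimits.

\begin{lemma}
Assume that the rings, modules and maps below belong to $N$.
\begin{enumerate}[a)]
\item If $0\ra X\ra Y\ra Z\ra 0$ is exact, so is $0\ra X'\ra Y'\ra Z'\ra 0$.
\item If $X$ is flat (resp.\ projective) over $\Lambda$, then $X'$ is flat (resp.\ projective) over $\Lambda'$, and so $X_N$ is flat (resp.\ projective) over $\Lambda$.
\item For a ring homomorphism $\Lambda\ra\Gamma$, the map $\Gamma'\ten_{\Lambda'}X'\ra(\Gamma\ten_\Lambda X)'$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If an element of $N$ has a preimage under a map belonging to $N$, then it has one in $N$.

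b) Let $X$ be flat and let $\sum_i\lambda_ix_i=0$ be a homogeneous relation with $\lambda_i\in\Lambda'$ and $x_i\in X'$. There are finitely many homogeneous $\mu_{ij}\in\Lambda$ and $y_j\in X$ with $x_i=\sum_j\mu_{ij}y_j$ and $\sum_i\lambda_i\mu_{ij}=0$. We can choose them in $N$, so $X'$ satisfies the equational criterion for flatness. If $X$ is projective, then some dual basis $(x_t,f_t)_{t\in T}$ of $X$ belongs to $N$. For $x\in X'$, the finitely many $t$ with $f_t(x)\neq0$ belong to $N$. Hence the pairs $(x_t,f_t|_{X'})$, $t\in T\cap N$, form a dual basis of $X'$.

c) An element of $(\Gamma\ten_\Lambda X)'$ is a finite sum of elementary tensors, and their entries can be chosen in $N$. This proves surjectivity. If such a sum vanishes in $\Gamma\ten_\Lambda X$, then the corresponding formal sum is an integral combination of finitely many defining relations of the tensor product. These can be chosen in $N$, and then the sum vanishes in $\Gamma'\ten_{\Lambda'}X'$.
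\end{proof}

\subsection{A periodicity criterion}\label{criterion}
The modules $Y_i$ and $W_i$ in the next statement are not required to belong to the models.

\begin{theorem}
Let $X$ be a flat $\Lambda$-module, let $\Pi$ be a set of cardinality less than $\aleph_\omega$ having $\Lambda$ and $X$ as elements, and let $r\geq 0$. Consider exact sequences of $\Lambda$-modules
\[
0\ra Y_{i+1}\ra W_i\ra Y_i\ra 0\ko i\geq 0.
\]
If $\Ext^n_\Lambda(X_N,W_i)=0$ for all $n>r$, all $i$ and all $\Pi$-models $N$, then $\Ext^n_\Lambda(X,Y_i)=0$ for all $n>r$ and all $i$.
\end{theorem}
\begin{proof}
Choose $m<\omega$ with $|\Pi|\leq\aleph_m$. By hypothesis, the connecting maps
\begin{equation}\label{shift}
\Ext^n_\Lambda(X_N,Y_i)\ra\Ext^{n+1}_\Lambda(X_N,Y_{i+1})\ko n>r,
\end{equation}
are injective. We prove by induction on $|N|$ that $\Ext^n_\Lambda(X_N,Y_i)=0$ for all $n>r$ and all $i$. The theorem is the case $N=H(\chi)$.

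$\bullet$ Suppose $|N|\leq\aleph_m$. Then $X_N$ has at most $\aleph_m$ generators and relations, and it is flat by Lemma \ref{models}. By F4) its projective dimension is at most $m+1$. The claim follows by applying (\ref{shift}) $m+1$ times.

$\bullet$ Suppose $|N|=\lambda>\aleph_m$. Enumerating $N$ and using the L\"owenheim--Skolem theorem, we write it as the union of a continuous chain of $\Pi$-models $(N_\alpha)_{\alpha<\lambda}$ with $|N_\alpha|\leq|\alpha|+\aleph_m<\lambda$. Then $X_N$ is the colimit of the continuous system $(X_{N_\alpha})$. Let $n>r$. The induction hypothesis and Lemma \ref{chains} give $\Ext^{n+1}_\Lambda(X_N,Y_{i+1})=0$, and (\ref{shift}) gives $\Ext^n_\Lambda(X_N,Y_i)=0$.
\end{proof}

\begin{example}
If the $W_i$ are cotorsion, the hypothesis holds with $r=0$ for every flat $X$. We recover the cotorsion periodicity theorem of \cite{BCE}.
\end{example}

\section{Flaprojective cdg modules}\label{flaprojective}

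\subsection{The approximations of a flaprojective module}\label{stability}
Let $R\ra A$ be a homomorphism of graded rings.

\begin{proposition}
For each $A/R$-flaprojective module $X$ there is a finite set $\Pi$ such that $X_N$ is $A/R$-flaprojective for every $\Pi$-model $N$.
\end{proposition}
\begin{proof}
The module $X$ is a direct summand of a module $G$ with a filtration $(G_j)_{j\leq\sigma}$ and exact sequences
\[
0\ra G_j\ra G_{j+1}\ra A\ten_RM_j\ra 0\ko j<\sigma,
\]
where each $M_j$ is flat over $R$. Let $\Pi$ consist of $R$, $A$, the homomorphism between them, $X$, $G$, the two maps which make $X$ a summand of $G$, the family $(M_j)_{j<\sigma}$ and the family of the sequences above. Each family counts as a single element. For a $\Pi$-model $N$, the module $X_N$ is a direct summand of $G_N$, so it is enough to treat $G_N$.

The $A'$-modules $G'_j=G_j\cap N$, for all $j\leq\sigma$, form a continuous chain with union $G'$. If $x\in G'$ is not zero, the ordinal $j$ with $x\in G_{j+1}\setminus G_j$ is definable from $x$ and the filtration, and so belongs to $N$. Therefore $G'_{j+1}=G'_j$ when $j\notin N$. When $j\in N$, Lemma \ref{models} gives an exact sequence
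\[
0\ra G'_j\ra G'_{j+1}\ra A'\ten_{R'}M'_j\ra 0
\]
with $M'_j$ flat over $R'$. Its last term is flat over $A'$, so the sequence remains exact under $A\ten_{A'}?$. This functor also commutes with direct limits. Hence $G_N$ is filtered by the modules
\[
A\ten_{R'}M'_j\cong A\ten_R(R\ten_{R'}M'_j)\ko j\in\sigma\cap N,
\]
and each $R\ten_{R'}M'_j$ is flat over $R$.
\end{proof}

\subsection{The periodicity theorem}\label{periodicity}
Now let $A$ be a cdg ring, and let $R\ra A$ be a homomorphism of graded rings. No compatibility with the derivation is assumed.

\begin{theorem}
Let $X$ be a cdg module whose underlying graded module is $A/R$-flaprojective. The following conditions are equivalent:
\begin{enumerate}[1)]
\item $X$ is flat over $\hA$.
\item $X$ is $\hA/R$-flaprojective, \ie it is a direct summand of a cdg module filtered by the modules $\hA\ten_RM$ with $M$ flat over $R$.
\item $(\ch A)(X,Y)=0$ for every cdg module $Y$ which is cotorsion over $R$.
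\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y$ be a cdg module which is cotorsion over $R$. All its shifts have the same property.

$\bullet$ \emph{2) is equivalent to 3).} By (\ref{extP}) we have $\Ext^1_{\hA}(X,PY)=0$. The conflation (\ref{conflation}) then gives an isomorphism $(\ch A)(X,Y)\cong\Ext^1_{\hA}(X,S^{-1}Y)$.

$\bullet$ \emph{2) implies 1).} Flaprojective modules are flat.

$\bullet$ \emph{1) implies 2).} Take the set of Proposition \ref{stability} for the underlying $A$-module of $X$. Add to it $\hA$, the inclusion $A\ra\hA$, the element $\delta$ and the $\hA$-module $X$, and call the result $\Pi$. For a $\Pi$-model $N$ we have $\hA'=A'\oplus A'\delta$. Hence multiplication is an isomorphism of $A$-$\hA'$-bimodules $A\ten_{A'}\hA'\ra\hA$, and so
\[
X_N=\hA\ten_{\hA'}X'\cong A\ten_{A'}X'
\]
as $A$-modules. By Proposition \ref{stability}, this $A$-module is $A/R$-flaprojective. Put $Y_i=S^{-i}Y$ and $W_i=PY_i$. By (\ref{extP}),
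\[
\Ext^n_{\hA}(X_N,W_i)\cong\Ext^n_A(X_N,S^{-i-1}Y)=0\ko n\geq1.
\]
We may thus apply Theorem \ref{criterion} over the ring $\hA$, with $r=0$ and the sequences (\ref{conflation}) for the $Y_i$. It gives $\Ext^1_{\hA}(X,Y)=0$.
\end{proof}

\begin{corollary}
Let $R\ra A$ be a homomorphism of ordinary rings, and let $X$ be an acyclic complex of $A/R$-flaprojective modules with flat cocycles.
\begin{enumerate}[1)]
\item Every morphism from $X$ to a complex of $A$-modules which are cotorsion over $R$ is null-homotopic.
\item The cocycles of $X$ are $A/R$-flaprojective. That is, Conjecture I holds.
\end{enumerate}
\end{corollary}
\begin{proof}
1) Regard $A$ as a cdg ring with $d=0$ and $c=0$, so that cdg modules are complexes. The character complex $\Hom_{\Z}(X,\mathbf{Q}/\Z)$ is acyclic with injective cocycles, hence it is an injective object in the category of complexes of right $A$-modules. Thus $X$ is flat over $\hA$, and the theorem applies.

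2) Write $Z^p$ for the cocycles of degree $p$, and let $Y$ be an $A$-module which is cotorsion over $R$. Given $f:Z^p\ra Y$, the composition $X^{p-1}\ra Z^p\ra Y$ is a morphism of complexes from $X$ to $Y$ placed in degree $p-1$. A null-homotopy of it is an extension of $f$ to $X^p$. So the first map in the exact sequence
\[
\Hom_A(X^p,Y)\ra\Hom_A(Z^p,Y)\ra\Ext^1_A(Z^{p+1},Y)\ra\Ext^1_A(X^p,Y)=0
\]
is surjective, and $\Ext^1_A(Z^{p+1},Y)=0$.
\end{proof}

\subsection{Comparison of homotopy categories}\label{comparison}
We return to a cdg ring $A$. Let $\ch_{p}$ and $\ch_{f}$ be the full subcategories of $\ch A$ formed by the cdg modules whose underlying $A$-module is projective, resp.\ $A/R$-flaprojective. Inside $\ch_f$, let $\cn$ be formed by the objects which are flat over $\hA$, and $\ch_{fc}$ by those which are cotorsion over $R$. By condition 3) of Theorem \ref{periodicity}, $\cn$ is a thick subcategory of $\ch_f$.

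We use two known results. Every cdg module receives a morphism from an object of $\ch_p$ whose cone is right orthogonal to $\ch_p$ in $\ch A$ \cite[Proposition 1.3.6]{Becker}. A cdg module which is flat over $A$ is right orthogonal to $\ch_p$ if and only if it is flat over $\hA$ (\cite{PScdg}, and \cite[Theorem 8.6]{Neeman} for ordinary rings).

\begin{corollary}
The inclusions induce triangle equivalences
\[
\ch_p\stackrel{\sim}{\longrightarrow}\ch_f/\cn\stackrel{\sim}{\longleftarrow}\ch_{fc}.
\]
In particular, up to triangle equivalence, $\ch_{fc}$ does not depend on $R$.
\end{corollary}
\begin{proof}
Let $X$ be in $\ch_f$. By the results just recalled, $\ch_p$ is left orthogonal to $\cn$, and there is a morphism from an object of $\ch_p$ to $X$ with cone in $\cn$. This gives the first equivalence.

By Theorem \ref{periodicity}, $\cn$ is left orthogonal to $\ch_{fc}$. By F2) and F3) there is a monomorphism of cdg modules $u:X\ra Y$ such that $Y$ is cotorsion over $R$ and the cokernel $Q$ is filtered by modules $\hA\ten_RM$ with $M$ flat. Over $A$, such a module is an extension of a shift of $A\ten_RM$ by $A\ten_RM$. Thus $Q\in\cn$ and $Y\in\ch_{fc}$. In the exact sequence
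\[
0\ra\cone(\id_X)\ra\cone(u)\ra Q\ra 0,
\]
the first term is contractible, hence flat over $\hA$ by Theorem \ref{periodicity}. So $\cone(u)\in\cn$, which gives the second equivalence.
\end{proof}

\begin{remark}
For ordinary rings, all the equivalent forms of Conjecture I listed in \cite{Pos} now hold. One of them says that the inclusion of the cotorsion $A$-modules into the $A$-modules which are cotorsion over $R$ induces an equivalence of Becker contraderived categories.
\end{remark}

\section{Relatively cotorsion modules below $\aleph_\omega$}\label{positive}

From now on, rings and modules are ungraded. Let $R\ra A$ be a ring homomorphism such that $A$ is a projective left $R$-module, and let $\cf$ be the class of flat $A$-modules which are projective over $R$. This class is closed under syzygies. Hence
\begin{equation}\label{hereditary}
\Ext^n_A(X,Y)=0\quad\text{for all $n\geq1$, all $X\in\cf$ and all $A/R$-cotorsion $Y$.}
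\end{equation}

\begin{theorem}
Conjecture II holds in each of the following cases:
\begin{enumerate}[a)]
\item The left $R$-module $A$ is generated by fewer than $\aleph_\omega$ elements.
\item Every flat left $R$-module has finite projective dimension. This is so if $|R|<\aleph_\omega$.
\item $A$ is the group ring over $R$ of an arbitrary group.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be an acyclic complex of $A/R$-cotorsion modules, with cocycles $Z^p$, and let $X\in\cf$.

\noindent\emph{First step: It suffices to find $r\geq0$ and a set $\Pi$ of cardinality less than $\aleph_\omega$, having $A$ and $X$ as elements, such that $\pd_RX_N\leq r$ for every $\Pi$-model $N$.} In that case an $r$th syzygy of the flat $A$-module $X_N$ belongs to $\cf$, and so $\Ext^n_A(X_N,C^p)=0$ for $n>r$. Theorem \ref{criterion}, applied to the sequences $0\ra Z^{p-1}\ra C^{p-1}\ra Z^p\ra0$, gives $\Ext^{r+1}_A(X,Z^p)=0$ for all $p$. By (\ref{hereditary}),
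\[
\Ext^1_A(X,Z^p)\cong\Ext^{r+1}_A(X,Z^{p-r})=0.
\]

\noindent\emph{Second step: The choice of $r$ and $\Pi$.} We always put $R$, $A$, the homomorphism and $X$ in $\Pi$. By Lemma \ref{models}, $X'$ is then projective over $R'$.

a) Choose a dual basis $(a_t,f_t)_{t\in T}$ of the $R$-module $A$ with $|T|<\aleph_\omega$, and put each $a_t$ and each $f_t$ in $\Pi$. The multiplication $R\ten_{R'}A'\ra A$ is an isomorphism of $R$-$A'$-bimodules, with inverse $a\mapsto\sum_tf_t(a)\ten a_t$. Hence $X_N\cong R\ten_{R'}X'$ is projective over $R$, and we take $r=0$.

b) Direct sums of flat modules are flat, so the projective dimensions of the flat $R$-modules have a common bound $r$. Each $X_N$ is flat over $A$, hence over $R$. The last assertion of b) follows from F1), F3) and F4).

c) Let $A=R\Gamma$ and put the group $\Gamma\subseteq A$ in $\Pi$. Then $A'=R'\Gamma'$. The left cosets of $\Gamma'$ decompose the $R$-$A'$-bimodule $A$ into copies of $R\Gamma'\cong R\ten_{R'}A'$. So $X_N$ is a direct sum of copies of $R\ten_{R'}X'$ as an $R$-module, and we take $r=0$.
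\end{proof}

\section{Relatively cotorsion modules over Boolean rings}\label{boolean}

Let $k$ be the field with two elements and put $\kappa=\aleph_\omega$. In this section $R$ is the free Boolean ring
\[
R=k[e_\beta\mid\beta<\kappa]/(e_\beta^2-e_\beta).
\]
For $I\subseteq\kappa$, let $R_I$ be the subring generated by the $e_\beta$ with $\beta\in I$. Let $\fm$ be the ideal generated by all the $e_\beta$. We regard $k=R/\fm$ as an $R$-module. Recall that all modules over a Boolean ring are flat.

\subsection{Modules which are projective away from a point}\label{vanishing}
The open sets defined by the idempotents $e_\beta$ cover the complement of the point $\fm$ in the spectrum of $R$. Part b) below is the known type of vanishing mentioned in the introduction. We need the uniform statement a).

\begin{proposition}
Let $L$ be a free $R$-module.
\begin{enumerate}[a)]
\item If $F$ is an $R$-module such that $e_\beta F$ is projective for every $\beta<\kappa$, then $\Ext^n_R(F,L)=0$ for all $n\geq2$.
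\item $\Ext^n_R(k,L)=0$ for all $n\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{First step: In a) we may assume $|F|\leq\kappa$.} By Kaplansky's theorem \cite{Kaplansky}, each $e_\beta F$ is a direct sum of countably generated projective modules $F_{\beta,t}$. Call a submodule $G\subseteq F$ \emph{saturated} if, for every $\beta$, the module $e_\beta G$ is the sum of some of the $F_{\beta,t}$. Any sum of saturated submodules is saturated.

Every element of $F$ lies in a saturated submodule of cardinality at most $\kappa$. To see this, start with the submodule it generates. For each $x$ in that submodule and each $\beta$, add the finitely many $F_{\beta,t}$ in which $e_\beta x$ has a nonzero component. Repeat this $\omega$ times and take the union.

Consequently, $F$ has a filtration by saturated submodules $G_j$ whose factors have cardinality at most $\kappa$. The module $e_\beta(G_{j+1}/G_j)\cong e_\beta G_{j+1}/e_\beta G_j$ is a direct sum of some $F_{\beta,t}$, so each factor satisfies the hypothesis of a). By F1) it is enough to treat the factors.

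\noindent\emph{Second step: A sequence of approximations.} Assume $|F|\leq\kappa$, and let $\Pi$ consist of $R$, $F$ and the family $(e_\beta)$. Choose $\Pi$-models $N_0\subseteq N_1\subseteq\cdots$ with $|N_m|=\aleph_m$ and $\omega_m\subseteq N_m$, whose union contains all the elements of $F$. Put $I_m=\kappa\cap N_m$. Then $|I_m|=\aleph_m$. Moreover $R\cap N_m=R_{I_m}$, because the finite set of generators occurring in an element of $R$ is definable from that element. The module $F$ is the colimit of the modules
\[
F_m:=F_{N_m}=R\ten_{R_{I_m}}(F\cap N_m).
\]
For $\beta\in I_m$ we have $e_\beta F_m\cong(e_\beta F)_{N_m}$, which is projective by Lemma \ref{models}.

\noindent\emph{Third step: The map $\Ext^n_R(F_{m+1},L)\ra\Ext^n_R(F_m,L)$ is zero for $n\geq1$.} Let $\xi$ be in its image. For $\beta\in I_{m+1}$ we have
\[
e_\beta\Ext^n_R(F_{m+1},L)\cong\Ext^n_R(e_\beta F_{m+1},L)=0,
\]
and so $e_\beta\xi=0$. Choose a free resolution $Q_\bullet$ of the $R_{I_m}$-module $F\cap N_m$ with terms of cardinality at most $\aleph_m$. By (\ref{basechange}), $\xi$ is the class of an $R_{I_m}$-linear cocycle $z:Q_n\ra L$. Fix a basis of $L$. The coordinates of all the values of $z$ lie in $R_J$ for some set $J\supseteq I_m$ of cardinality $\aleph_m$. Since $|I_{m+1}|=\aleph_{m+1}$, we can pick $\beta\in I_{m+1}\setminus J$.

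Let $\rho$ be the ring endomorphism of $R$ which sends $e_\beta$ to $1$ and fixes the other generators. Acting on coordinates, it defines an $R_J$-linear map $\rho:L\ra L$, and $\rho\circ(e_\beta z)=z$. Now $e_\beta z$ is a coboundary because $e_\beta\xi=0$. Hence $z$ is a coboundary and $\xi=0$.

\noindent\emph{Fourth step: Conclusion.} The telescope $0\ra\bigoplus F_m\ra\bigoplus F_m\ra F\ra0$ gives exact sequences
\[
0\ra{\varprojlim}^1\Ext^{n-1}_R(F_m,L)\ra\Ext^n_R(F,L)\ra\varprojlim\Ext^n_R(F_m,L)\ra0.
\]
For $n\geq2$ both towers have zero transition maps, which proves a). If $F=k$, then $e_\beta F_{m+1}=0$ for $\beta\in I_{m+1}$. In this case the third step is also valid for $n=0$, which proves b).
\end{proof}

\subsection{A projective algebra with two augmentations}\label{algebra}
We look for a Boolean $R$-algebra $A$, projective over $R$, whose spectrum has two sections meeting only over $\fm$. One of them should be cut out by countably many equations locally away from $\fm$. We obtain it by gluing a sequence of Cantor cubes at opposite corners.

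Let
\[
E=R[v_\beta\mid\beta<\kappa]/(v_\beta^2-v_\beta\ko e_\beta v_\beta-v_\beta).
\]
This Boolean ring is the tensor product over $k$ of the algebras with bases $1,e_\beta,v_\beta$. As an $R$-module, it is therefore the direct sum of copies of the ideals $R\prod_{\beta\in s}e_\beta$, one for each finite subset $s$ of $\kappa$. In particular, $E$ is projective over $R$. We have two homomorphisms of $R$-algebras
\[
p_0,p_1:E\ra R\ko p_0(v_\beta)=0\ko p_1(v_\beta)=e_\beta.
\]
Let $A$ be the $R$-algebra of the sequences $a=(a_i)_{i\geq0}$ in $E$ such that
\begin{itemize}
\item[-] $p_0(a_i)=p_1(a_{i+1})$ for all $i$,
\item[-] for large $i$, the sequence is constant with value in $R$.
\end{itemize}
The operations are componentwise, and $R$ is embedded as the constant sequences. Thus $A$ is a Boolean ring of cardinality $\aleph_\omega$. Define homomorphisms of $R$-algebras $\varphi,\psi:A\ra R$ by letting $\varphi(a)$ be the eventual value of $a$ and $\psi(a)=p_1(a_0)$. For an $R$-module $Y$, we write $Y_\varphi$ and $Y_\psi$ for the $A$-modules obtained by restriction along these maps.

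\begin{lemma}
\begin{enumerate}[a)]
\item $A$ is projective over $R$.
\item $R_\varphi\ten_AR_\psi\cong k$.
\item Let $X$ be an $A$-module which is projective over $R$. Then $\Ext^n_R(R_\varphi\ten_AX,L)=0$ for all $n\geq3$ and all free $R$-modules $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Consider the $R$-linear map
\[
A\ra R\oplus\bigoplus_{i\geq0}\ker p_1\ko a\mapsto\big(\psi(a),(a_i-p_1(a_i))_{i\geq0}\big).
\]
It is bijective: the unique preimage of $(b_0,(g_i)_{i\geq0})$ is given recursively by $a_i=b_i+g_i$ and $b_{i+1}=p_0(a_i)$. Since $\ker p_1$ is a direct summand of $E$, it is projective.

b) For $\beta<\kappa$ and $j\geq0$, consider the element
\[
u_{\beta,j}=(e_\beta,\dots,e_\beta,v_\beta,0,0,\dots)
\]
of $A$, with $v_\beta$ in position $j$. We have $\varphi(u_{\beta,j})=0$ and $\psi(u_{\beta,j})=e_\beta$, so $\psi(\ker\varphi)\supseteq\fm$. On the other hand, $p_0$ and $p_1$ agree modulo $\fm$, and hence so do $\varphi$ and $\psi$. Therefore $\psi(\ker\varphi)=\fm$, and $R_\varphi\ten_AR_\psi\cong R/\psi(\ker\varphi)=k$.

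c) Fix $\beta$. If $a\in\ker\varphi$, then $a_i=0$ for all $i\geq j$ and some $j$, and so $e_\beta a=u_{\beta,j}a$. Also $u_{\beta,j}u_{\beta,j+1}=u_{\beta,j}=e_\beta u_{\beta,j}$. Thus $e_\beta\ker\varphi$ is the increasing union of the ideals $Au_{\beta,j}$. Putting $u_{\beta,-1}=0$ and $F=R_\varphi\ten_AX=X/(\ker\varphi)X$, we get an exact sequence
\[
0\ra\bigoplus_{j\geq0}(u_{\beta,j}-u_{\beta,j-1})X\ra e_\beta X\ra e_\beta F\ra0.
\]
For every idempotent $u$ of $A$, the $R$-module $uX$ is a direct summand of $X$, and so it is projective. Hence $\pd_Re_\beta F\leq1$ for every $\beta$. If $\Omega F$ is the kernel of an epimorphism from a free $R$-module to $F$, then every $e_\beta\Omega F$ is projective. By Proposition \ref{vanishing}, $\Ext^n_R(F,L)\cong\Ext^{n-1}_R(\Omega F,L)=0$ for $n\geq3$.
\end{proof}

\subsection{The counterexample}\label{counterexample}

\begin{theorem}
Let $R\subset A$ be the Boolean rings of cardinality $\aleph_\omega$ defined above. Then $A$ is projective over $R$, and there is an acyclic complex of $A/R$-cotorsion modules having a module of cocycles which is not $A/R$-cotorsion. Thus Conjecture II is false.
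\end{theorem}
\begin{proof}
$\bullet$ \emph{The complex.} Splice a free resolution and an injective resolution of the $R$-module $k$. We get an acyclic complex $D$, each term of which is free or injective. Every complex embeds in a contractible complex of injective modules, so we can choose an exact sequence of complexes of $R$-modules
\[
0\ra D\ra J_0\ra J_1\ra C\ra0
\]
with $J_0$ and $J_1$ of this kind. The complexes $J_0/D$ and $C$ are acyclic, and so the sequence remains exact on the cocycles of each degree. The cocycles of $J_0$ and $J_1$ are injective. Hence, for every $R$-module $F$ and every $p\in\Z$,
\begin{equation}\label{cosyzygy}
\Ext^1_R(F,C^p)\cong\Ext^3_R(F,D^p)\ko\quad\Ext^1_R(F,Z^pC)\cong\Ext^3_R(F,Z^pD).
\end{equation}
We shall see that the acyclic complex of $A$-modules $C_\varphi$ is as required.

$\bullet$ \emph{Its terms are $A/R$-cotorsion.} Let $X$ be a flat $A$-module which is projective over $R$, and put $F=R_\varphi\ten_AX$. By (\ref{basechange}), applied to $\varphi$, and by (\ref{cosyzygy}),
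\[
\Ext^1_A(X,C^p_\varphi)\cong\Ext^1_R(F,C^p)\cong\Ext^3_R(F,D^p).
\]
The last group is zero if $D^p$ is injective. If $D^p$ is free, it is zero by Lemma \ref{algebra} c).

$\bullet$ \emph{One module of cocycles is not $A/R$-cotorsion.} Let $\Omega^ik$ be the syzygies of $k$ in the chosen free resolution, and let $p$ be such that $Z^pD=\Omega^3k$. By Proposition \ref{vanishing} b), the connecting maps
\[
\Hom_R(k,k)\ra\Ext^1_R(k,\Omega^1k)\ra\Ext^2_R(k,\Omega^2k)\ra\Ext^3_R(k,\Omega^3k)
\]
are isomorphisms. The module $R_\psi$ is free over $R$, and it is flat over the Boolean ring $A$. By Lemma \ref{algebra} b), (\ref{basechange}) and (\ref{cosyzygy}),
\[
\Ext^1_A(R_\psi,Z^pC_\varphi)\cong\Ext^1_R(k,Z^pC)\cong\Ext^3_R(k,\Omega^3k)\cong k\neq0.\qedhere
\]
\end{proof}

\begin{remark}
The failure is visible on a bar resolution. The relative bar resolution $B\ra R_\psi$ of the $A$-module $R_\psi$ is a projective resolution. Its cone is contractible over $R$, \ie it is bar acyclic in the sense of \cite[8.2 and 9.2]{Nicolas}. Every morphism from $B$ to a shift of $C_\varphi$ is null-homotopic, whereas
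\[
(\ch A)(R_\psi,S^{p+1}C_\varphi)\cong\Ext^1_A(R_\psi,Z^pC_\varphi)\neq0.
\]
So this cone is not left orthogonal to the complexes of $A/R$-cotorsion modules, although its terms and its cocycles are flat over $A$ and projective over $R$.
\end{remark}

\subsection{A coacyclic complex which is not acyclic}\label{coacyclic}
A complex in an exact category is \emph{Becker-coacyclic} if every morphism from it to a complex of injective objects is null-homotopic. It is \emph{acyclic} if it is obtained by splicing conflations. \emph{Becker-contraacyclic} complexes are defined dually.

\begin{corollary}
For the rings of Theorem \ref{counterexample}, the exact category of $A/R$-cotorsion modules has enough injectives and contains a Becker-coacyclic complex which is not acyclic. Its opposite category has enough projectives and contains a Becker-contraacyclic complex which is not acyclic.
\end{corollary}
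\begin{proof}
The class of $A/R$-cotorsion modules contains the injective $A$-modules and is closed under extensions. By (\ref{hereditary}) it is closed under cokernels of monomorphisms. Hence it has enough injective objects, and these are the injective $A$-modules. By Theorem \ref{counterexample}, the complex $C_\varphi$ is not acyclic in this exact category.

Since $A$ is Boolean, $C_\varphi$ is an acyclic complex of flat $A$-modules with flat cocycles. Flat modules are $A/A$-flaprojective and injective modules are cotorsion. So Corollary \ref{periodicity}, applied to the identity of $A$, shows that $C_\varphi$ is Becker-coacyclic. The last assertion is the same statement read in the opposite category.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aoki} K. Aoki, \emph{On cohomology of locally profinite sets}, arXiv:2411.05995.

\bibitem{BCE} S. Bazzoni, M. Cort\'es-Izurdiaga and S. Estrada, \emph{Periodic modules and acyclic complexes}, Algebr. Represent. Theory \textbf{23} (2020), 1861--1883.

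\bibitem{Becker} H. Becker, \emph{Models for singularity categories}, Adv. Math. \textbf{254} (2014), 187--232.

\bibitem{BG} D. J. Benson and K. R. Goodearl, \emph{Periodic flat modules, and flat modules for finite groups}, Pacific J. Math. \textbf{196} (2000), 45--67.

\bibitem{BBE} L. Bican, R. El Bashir and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{Cox} S. Cox, \emph{Maximum deconstructibility in module categories}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem{ET} P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{Holt} D. F. Holt, \emph{Uncountable locally finite groups have one end}, Bull. London Math. Soc. \textbf{13} (1981), 557--560.

\bibitem{Jensen} C. U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

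\bibitem{Kaplansky} I. Kaplansky, \emph{Projective modules}, Ann. of Math. \textbf{68} (1958), 372--377.

\bibitem{KT} P. H. Kropholler and S. Thomas, \emph{The consistency of Holt's conjectures on cohomological dimension of locally finite groups}, J. London Math. Soc. \textbf{55} (1997), 76--86.

\bibitem{Neeman} A. Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{Nicolas} P. Nicol\'as, \emph{The bar derived category of a curved dg algebra}, J. Pure Appl. Algebra \textbf{212} (2008), 2633--2659.

\bibitem{Osofsky} B. L. Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968), 315--322.

\bibitem{Pierce} R. S. Pierce, \emph{The global dimension of Boolean rings}, J. Algebra \textbf{7} (1967), 91--99.

\bibitem{Pos} L. Positselski, \emph{Coderived and contraderived categories for a cotorsion pair, flat-type cotorsion pairs, and relative periodicity}, arXiv:2509.07645.

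\bibitem{PosFormal} L. Positselski, \emph{Contraherent cosheaves of contramodules on Noetherian formal schemes}, arXiv:2603.27732.

\bibitem{PScdg} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Contraderived categories of CDG-modules}, arXiv:2401.07021.

\bibitem{PSqc} L. Positselski and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Flat quasi-coherent sheaves as directed colimits, and quasi-coherent cotorsion periodicity}, Algebr. Represent. Theory \textbf{27} (2024).

\bibitem{Stovicek} J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On purity and applications to coderived and singularity categories}, arXiv:1412.1615.

\bibitem{Zhang} C. Zhang, \emph{Commutative coherent rings with $\mathcal{GP}\not\subseteq\mathcal{GF}$}, arXiv:2608.17748.

\end{thebibliography}

\end{document}
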